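\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ee}{\varepsilon}
\newcommand{\Hext}{H_{\rm ext}}
\newcommand{\Heff}{H_{\rm eff}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
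\DeclareMathOperator{\dist}{dist}

\title[Finitely many singular points]{Struwe-like solutions for magnetoviscoelastic and nematic flows have finitely many singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a model of magnetoviscoelastic fluids on the two-dimensional torus, in which the Navier--Stokes equations are coupled to a deformation tensor and to the Landau--Lifshitz--Gilbert equation. For finite energy data, De Anna, Kortum and Schl\"omerkemper constructed a unique weak solution with finitely many singular times.

We prove that this solution has only finitely many singular points in space-time, and that the Dirichlet integral of the magnetization loses an integer multiple of $8\pi$ at each of them. The velocity and the deformation tensor stay strongly continuous in $L^2$. The elastic energy need not be convex, and uniqueness holds in a larger class. For the simplified Ericksen--Leslie system, this answers a question of Lin and Wang in the periodic setting.

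The main step is to show that the velocity belongs to $L^1(0,T;L^\infty)$ across the singular times. This follows from an almost monotonicity property of the energy carried by high frequencies.
\end{abstract}

\maketitle

\section{Introduction}

This paper describes the singularities of weak solutions to the system
\begin{equation}\label{system}
\begin{cases}
\partial_t u+u\cdot\nabla u-\nu\Delta u+\nabla p=-\Div\big(\nabla M\odot\nabla M-W'(F)F^\top\big)+\mu_0\nabla^\top\Hext M,\\
\partial_t F+u\cdot\nabla F-\nabla u\,F=\kappa\Delta F,\\
\partial_t M+u\cdot\nabla M=-\beta M\wedge\Heff-M\wedge(M\wedge\Heff),\\
\Div u=0,\qquad \Div F^\top=0,\qquad |M|=1,
\end{cases}
\end{equation}
on $(0,T)\times\TT$, where $\TT=(\RR/2\pi\ZZ)^2$ and $0<T<\infty$. The unknowns are the velocity $u\in\RR^2$, the pressure $p$, the deformation tensor $F\in\RR^{2\times2}$ and the magnetization $M\in\Sp$. The constants satisfy $\nu,\kappa>0$ and $\beta,\mu_0\in\RR$, and
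\[
(\nabla M\odot\nabla M)_{ij}=\partial_iM\cdot\partial_jM,\qquad \Heff=\Delta M+\mu_0\Hext-\psi'(M).
\]
Here $W$ is the elastic energy density, $\psi$ the anisotropy energy and $\Hext$ an applied field. The initial data have finite energy:
\begin{equation}\label{data}
(u_0,F_0,M_0)\in L^2\times L^2\times H^1,\qquad \Div u_0=0,\quad \Div F_0^\top=0,\quad |M_0|=1 .
\end{equation}
For $\beta=1$, \eqref{system} is the model studied in \cite{DKS}. For $\beta=0$, $F=0$, $\Hext=0$ and $\psi=0$, it is the simplified Ericksen--Leslie system for nematic liquid crystals.

\subsection{The model and related works}

System \eqref{system} comes from an energetic variational principle; see \cite{BFLS}. Weak solutions for small data and local strong solutions were obtained in \cite{BFLS,KKS,DSS}. The closest work to ours is that of De Anna, Kortum and Schl\"omerkemper \cite{DKS}. For large data \eqref{data}, they construct a unique solution which is regular except at finitely many times $T_i$. At each $T_i$ they find at least one point $y$ such that
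\begin{equation}\label{old}
\limsup_{t\nearrow T_i}\int_{B_R(y)}|\nabla M(t)|^2\ge\ee\qquad\text{for all small }R>0,
\end{equation}
with an unspecified constant $\ee>0$. The size of the set of such points is left undetermined.

Without the fluid, more is known. Struwe's solution of the harmonic map flow \cite{St} has finitely many singular \emph{points}, and the energy lost there is that of finitely many harmonic spheres \cite{Q,DT}. See \cite{Ha} for the Landau--Lifshitz flow.

For the Ericksen--Leslie system, Lin, Lin and Wang \cite{LLW} and Hong \cite{Ho} obtained solutions with finitely many singular \emph{times}; see also \cite{HLW,SWZ}. Lai, Lin, Wang, Wei and Zhou \cite{LLWWZ} constructed examples of blow-up on bounded domains. Lin and Wang ask in \cite[Section 2]{LW} whether the solution of \cite{LLW} has only finitely many singularities. This property is sometimes mentioned as known, for instance in the introduction of \cite{LSWZ}. However, the theorem of \cite{LLW} bounds only the number of singular times, and we know of no proof on any domain.

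\subsection{Main results}

We assume $\Hext\in C^1([0,T]\times\TT)$, $\psi\in C^2(\RR^3)$, and
\begin{equation}\label{W}
\begin{gathered}
W=W_0+W_1,\qquad W_0,W_1\in C^2(\RR^{2\times2}),\qquad W_0'',\ W_1',\ W_1''\ \text{bounded},\\
W_0\ \text{convex},\qquad W_0(A)\ge c|A|^2\ \text{ for some }c>0 .
\end{gathered}
\end{equation}
Besides a bounded Hessian, \cite{DKS} requires both that $W$ be convex and coercive and that $W'(A)-\chi A$ be bounded for some $\chi>0$. Either of these two conditions alone implies \eqref{W}. Condition \eqref{W} also admits the nonconvex, frame-indifferent density $(\sqrt{1+|A|^2}-\sqrt3)^2$, which vanishes on $SO(2)$.

Throughout, $\|\cdot\|_r$ is the norm of $L^r(\TT)$, $\|\cdot\|=\|\cdot\|_2$, and $\ip{\cdot}{\cdot}$ is the $L^2$ product. We write $\Pi_K$ for the Fourier projection onto $|\xi|\le K$, and $\Pi_K^\perp=1-\Pi_K$. We set
\[
X=(u,F,\nabla M),\qquad \tau=\Delta M+|\nabla M|^2M,\qquad V=\partial_tM+u\cdot\nabla M,\qquad \Sigma=W'(F)F^\top .
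\]
The third equation of \eqref{system} then reads
\begin{equation}\label{LLG}
V=\tau-\beta M\wedge\tau+k,\qquad k=-\beta M\wedge h-M\wedge(M\wedge h),\qquad h=\mu_0\Hext-\psi'(M).
\end{equation}

\begin{definition}
A \emph{weak solution} is a weakly continuous map $(u,F,M):[0,T]\to L^2\times L^2\times H^1$ with $\nabla u,\nabla F,\tau\in L^2((0,T)\times\TT)$, which solves \eqref{system} in distributions, the third equation being read as \eqref{LLG}.

A solution is \emph{regular} on a compact interval $I$ if $X\in L^\infty(I;L^2)\cap L^2(I;H^1)$. A weak solution is \emph{Struwe-like} if there are times $0=T_0<\dots<T_l=T$ such that it is regular on $[T_{i-1},t]$ whenever $T_{i-1}<t<T_i$.

A point of $[0,T]\times\TT$ is \emph{singular} if $\nabla^2M$ is not square integrable in any relative neighbourhood of it.
\end{definition}

The Struwe-like class is that of \cite{DKS}, with the weak continuity and the bound on $\tau$ made explicit. The latter follows from Lemma~\ref{energy} below. We use the energy
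\[
\EE=1+\int_{\TT}\tfrac12|u|^2+\tfrac12|\nabla M|^2+W_0(F).
\]

\begin{theorem}\label{main}
For all data \eqref{data}, system \eqref{system} has a Struwe-like solution with the following properties.
\begin{enumerate}[\rm(i)]
\item $u,F\in C([0,T];L^2)$ and $u\in L^1(0,T;L^\infty)$.
\item The set $\mathcal S$ of singular points is a finite subset of $(0,T]\times\TT$. There are integers $n(t,y)\ge1$, for $(t,y)\in\mathcal S$, such that for every $t\in(0,T]$, in the sense of measures,
\[
|\nabla M(t')|^2dx\ \rightharpoonup\ |\nabla M(t)|^2dx+8\pi\!\!\sum_{y:\,(t,y)\in\mathcal S}\!\!n(t,y)\,\delta_y\qquad\text{as }t'\nearrow t .
\]
Moreover $4\pi\sum_{\mathcal S}n\le e^{C_*T}\EE(0)$, where $C_*$ does not depend on the initial data.
\item It is the only weak solution with these data such that
\begin{equation}\label{jump}
\limsup_{t'\searrow t}\|\nabla M(t')\|^2<\|\nabla M(t)\|^2+8\pi\qquad\text{for all }t\in[0,T).
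\end{equation}
In particular, it is the only Struwe-like solution.
\end{enumerate}
\end{theorem}

Thus \eqref{old} holds at every singular point, with $\liminf$ in place of $\limsup$ and with $\ee=8\pi$. This value is the Dirichlet integral of a harmonic sphere of degree one.

\begin{cor}\label{EL}
The global Struwe-like solution of the simplified Ericksen--Leslie system on $(0,\infty)\times\TT$ has at most $\frac1{8\pi}\int(|u_0|^2+|\nabla M_0|^2)$ singular points.
\end{cor}

\begin{remark}
In Corollary~\ref{EL}, near a point which is not singular, $u$ and $\nabla M$ lie in $L^4$, while $\nabla u$, $\nabla^2M$ and $p$ lie in $L^2$. (The contribution of distant points to $p$ is bounded by the energy.) These are the scale-invariant norms in the $\ee$-regularity lemma of \cite{LLW}, so our singular set is the usual one. The question of \cite{LW} is posed on bounded domains. We answer it on the torus and do not treat boundaries. Neither do we treat $\kappa=0$, or densities $W$ outside \eqref{W}.
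\end{remark}

The obstacle to (ii) is transport. The local energy balance contains a flux of size $|u||\nabla M|^2$, and $\nabla M$ is bounded only in $L^2$ near a singular time. The energy law gives $u\in L^2(0,T;H^1)$, which just fails to control $\|u\|_\infty$. A very small bubble could therefore be carried along a path of infinite length, and the singular set could be a continuum.

We exclude this by studying the energy $\Rc_K$ at frequencies above $K$. The argument rests on three facts.
\begin{itemize}
\item At most times, $M$ has a wide range of frequencies free of bubbles. For $K$ in this range, $\Rc_K$ lies within about $K^{-2}$ of $4\pi\ZZ$. Here we use a \L ojasiewicz inequality of Waldron \cite{Wa}.
\item For a time of order $K^{-2}$ after such an instant, $\Rc_K$ decreases at a rate comparable to the dissipation at frequencies above $K$, up to small errors.
\item Hence this dissipation is controlled by the number of gaps longer than about $K^{-2}$ in the set of good times. Counting the gaps at all scales gains almost a full logarithm, while half a logarithm is what separates $H^1$ from $L^\infty$.
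\end{itemize}

Section~\ref{sec:ex} proves existence and parts (i) and (ii), using a bound on the velocity which is established in Section~\ref{sec:vel}. Sections~\ref{sec:tech} and~\ref{sec:four} contain estimates at a fixed time. Uniqueness is proved in Section~\ref{sec:uni}. The evolution of $\Rc_K$ is computed in Section~\ref{sec:est}.

\section{Existence of weak solutions and their singular set}\label{sec:ex}

As in \cite{St,DKS}, we proceed in three steps.
\begin{enumerate}[1.]
\item We construct a regular solution for a short time.
\item We describe its limit at the end of an interval of regularity.
\item We restart from that limit, and show that only finitely many restarts occur.
\end{enumerate}

A regular solution satisfies $X\in L^4(I\times\TT)$, by Ladyzhenskaya's inequality $\|v\|_4^2\le C\|v\|\|v\|_{H^1}$. Hence $\partial_tX\in L^2(I;H^{-1})$, $\partial_tM\in L^2(I;L^2)$ and $X\in C(I;L^2)$. This justifies the energy identities below.

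With $g=\mu_0\nabla^\top\Hext M$ and $\tilde p=p+|\nabla M|^2/2$, the first two equations of \eqref{system} take the form
\begin{gather}
\partial_tu-\nu\Delta u+\nabla\tilde p=\Div(\Sigma-u\otimes u)-\nabla M^\top\tau+g,\label{ueq}\\
\partial_tF_{il}+\partial_\alpha(u_\alpha F_{il}-u_iF_{\alpha l})=\kappa\Delta F_{il}.\label{Feq}
\end{gather}
Repeated Greek indices are summed. Note that $|\Sigma|\le C(1+|F|^2)$, $|g|+|k|\le C$ and $|\nabla k|\le C(1+|\nabla M|)$.

\begin{lemma}\label{local}
For data \eqref{data} prescribed at any time $a<T$, there is a regular solution on some interval $[a,t_0]$.
\end{lemma}

\begin{proof}
For $M\in\RR^3$ put $M^\flat=M/\max(1,|M|)$. Replace \eqref{LLG} by
\[
\partial_tM+u\cdot\nabla M=\Delta M+|\nabla M|^2M^\flat-\beta M^\flat\wedge\Delta M+k,
\]
and evaluate $k$ and $g$ at $M^\flat$. Consider the Fourier--Galerkin approximations of this equation, of the first equation of \eqref{system}, and of \eqref{Feq}. They preserve both divergence constraints.

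Given $\ee>0$, fix a truncation $(u^0,F^0,M^0)$ of the data with $\|X(a)-X^0\|\le\ee$. Put $Y=X-X^0$, and test with $u-u^0$, $F-F^0$ and $-\Delta(M-M^0)$. In the precession term, $\Delta M$ may be replaced by $\Delta M^0$. The other nonlinear terms are bounded by $C(1+|X|^2)$ and are paired with $Y$ or $\nabla Y$. Therefore
\[
\frac d{dt}\|Y\|^2+c\|\nabla Y\|^2\le C\|Y\|_4^4+C(X^0)\le C\|Y\|^2\|Y\|_{H^1}^2+C(X^0),
\]
with $c$ and $C$ independent of $X^0$. For small $\ee$, a continuity argument gives $\|Y\|\le2\ee$ and a bound in $L^2(a,t_0;H^1)$, with $t_0>a$ independent of the approximation. The equations then bound the time derivatives, and the Aubin--Lions lemma allows passage to the limit.

Finally, $\rho=|M|^2-1$ satisfies
\[
(\partial_t+u\cdot\nabla-\Delta)\rho=2|\nabla M|^2(M\cdot M^\flat-1),\qquad |M\cdot M^\flat-1|\le|\rho|.
\]
Thus $\frac d{dt}\|\rho\|^2\le C(1+\|\nabla M\|_4^4)\|\rho\|^2$, and $\rho=0$.
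\end{proof}

\begin{lemma}\label{energy}
A regular solution satisfies
\begin{gather}
\EE'+\tfrac\nu2\|\nabla u\|^2+\tfrac12\|\tau\|^2\le C_*\EE,\qquad
\tfrac d{dt}\|F\|^2+\kappa\|\nabla F\|^2\le C(1+\|\nabla u\|^2)\|F\|^2,\label{en}\\
\|F(t)\|_4\le\|F(t_1)\|_4\exp\Big(C\int_{t_1}^t(1+\|\nabla u\|^2)\Big)\qquad\text{for }t\ge t_1.\label{F4}
\end{gather}
\end{lemma}

\begin{proof}
Test the three equations with $u$, $W_0'(F)$ and $-\Delta M$. Since $W_0$ is convex,
\[
\EE'+\nu\|\nabla u\|^2+\|\tau\|^2\le-\ip{W_1'(F)F^\top}{\nabla u}+\ip gu-\ip\tau k .
\]
The first estimate follows, because $W_1'$ is bounded and $\|F\|^2\le C\EE$. For the second, test with $F$ and use Ladyzhenskaya's inequality.

For \eqref{F4}, test with $\Theta'(F)=F\min(|F|^2,l)$, where $\Theta(0)=0$. With $y=|F|\min(|F|^2,l)^{1/2}$ we have $y^2/4\le\Theta(F)\le y^2/2$, and
\[
\frac d{dt}\int\Theta(F)+\frac\kappa4\|\nabla y\|^2\le\|\nabla u\|\|y\|_4^2\le C\|\nabla u\|\|y\|\|y\|_{H^1}.
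\]
Apply Gronwall's lemma and let $l\to\infty$.
\end{proof}

Let $0\le a<b\le T$, and suppose that a solution is regular on $[a,t]$ for every $t<b$. By \eqref{en} there is a number $E$, depending on the solution only through $\EE(a)$, such that
\begin{equation}\label{E}
\sup_{[a,b)}\|X\|+\int_a^bP\,dt\le E,\qquad\text{where}\quad P=1+\|\nabla u\|^2+\|\nabla F\|^2+\|\tau\|^2 .
\end{equation}
From now on, constants may depend on $E$, on $T$ and on the coefficients of the system. In particular,
\[
\|u\|_{H^1}+\|V\|+\|\Sigma\|+\|u\otimes u\|+\|\nabla M^\top\tau\|_1\le C\sqrt P .
\]
The next proposition is the main estimate of the paper. It is proved in Section~\ref{sec:vel}.

\begin{prop}\label{key}
Under \eqref{E}, for all $\Lambda\ge16$,
\[
\int_a^b\|\Pi_\Lambda^\perp\nabla u\|\,dt\le C\,\frac{\sqrt{\log\log\Lambda}}{\log\Lambda},\qquad\text{and}\qquad\int_a^b\|u\|_\infty\,dt\le C .
\]
\end{prop}

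\begin{prop}\label{limit}
As $t\nearrow b$, the fields $u(t)$ and $F(t)$ converge strongly in $L^2$, and $M(t)$ converges weakly in $H^1$. There are finitely many points $y_i$ and integers $n_i\ge1$ such that
\begin{equation}\label{meas}
|\nabla M(t)|^2dx\rightharpoonup|\nabla M(b)|^2dx+8\pi\sum_in_i\delta_{y_i}.
\end{equation}
Moreover, $\nabla^2M$ is square integrable on some set $(b-r^2,b)\times B_r(y)$ if and only if $y$ is none of the $y_i$.
\end{prop}

\begin{proof}
\emph{Step 1: the limits.} By \eqref{Feq}, $\partial_tF\in L^2(a,b;H^{-1})$, so $F\in C([a,b];L^2)$. Since $\|\partial_tM\|_1\le C\sqrt P$, the maps $M(t)$ converge strongly in $L^2$ and weakly in $H^1$.

Let $\phi\in L^2$ have dyadic Fourier blocks $\phi_K$. Bernstein's inequality and Schur's test give
\[
\int_0^T\|e^{\nu t\Delta}\phi\|_\infty^2\,dt\le C\|\phi\|^2+C\sum_{K,K'}\frac{KK'}{K^2+K'^2}\|\phi_K\|\|\phi_{K'}\|\le C\|\phi\|^2 .
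\]
Also $\int_0^T\|\nabla e^{\nu t\Delta}\phi\|^2dt\le C\|\phi\|^2$. Pair Duhamel's formula for \eqref{ueq} with a divergence-free $\phi$. This gives
\[
\|u(t')-e^{\nu(t'-t)\Delta}u(t)\|\le C\Big(\int_t^bP\Big)^{1/2}\qquad\text{for }t<t'<b .
\]
Hence $u(t')$ is Cauchy in $L^2$ as $t'\nearrow b$.

\emph{Step 2: the energy density has a limit.} For smooth $\phi$,
\begin{align*}
\frac d{dt}\int\frac{|u|^2+|\nabla M|^2}2\phi={}&-\int\phi\big(\nu|\nabla u|^2+\tau\cdot V-g\cdot u\big)-\int\Sigma:\nabla(\phi u)+\int\Big(\tilde p+\frac{|u|^2}2\Big)u\cdot\nabla\phi\\
&-\int\big(\nu\,u\cdot\partial_\alpha u+(V-u\cdot\nabla M)\cdot\partial_\alpha M\big)\partial_\alpha\phi .
\end{align*}
Normalize $\tilde p$ to have mean zero. The kernel of $\Delta^{-1}\Div$ lies in $L^{4/3}$, so \eqref{ueq} gives $\|\tilde p\|_{4/3}\le C\sqrt P$. The right-hand side above is therefore bounded by $C\|\phi\|_{C^1}(P+\|u\|_\infty)$. This is integrable by Proposition~\ref{key}. Together with Step 1, it shows that $|\nabla M(t)|^2dx$ converges weakly to a measure $\mu$ as $t\nearrow b$.

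\emph{Step 3: identification of $\mu$.} Choose $t_l\nearrow b$ with $M(t_l)\in H^2$ and $(b-t_l)P(t_l)\to0$. Put $\varrho_l=\sqrt{b-t_l}$ and $N_l=\Pi_{1/\varrho_l}M(b)$. Since $M(b)\in H^1$,
\[
\varrho_l\big(\|\Delta N_l\|+\|\nabla N_l\|_\infty\big)+\varrho_l^{-1}\|M(b)-N_l\|\to0 .
\]
We have $\frac12\frac d{dt}\|M-N_l\|^2=\ip{M-N_l}{V-u\cdot\nabla N_l}$. Hence $m_l=M(t_l)-N_l$ satisfies
\[
\|m_l\|\le\|M(b)-N_l\|+C\varrho_l\Big(\int_{t_l}^bP\Big)^{1/2}+C\varrho_l^2\|\nabla N_l\|_\infty=o(\varrho_l).
\]
Apply Lemma~\ref{bubbles} below with $N=N_l$ and $\varrho=\varrho_l$. The quantity $\epsilon$ of that lemma tends to zero. Along a subsequence, $|\nabla m_l|^2dx$ thus converges to a finite sum $8\pi\sum n_i\delta_{y_i}$. Since $\nabla m_l\rightharpoonup0$ and $\nabla N_l\to\nabla M(b)$ in $L^2$, we obtain \eqref{meas}.

\emph{Step 4: regularity.} If $y$ is none of the $y_i$, then $\int_{B_{2r}(y)}|\nabla M(t)|^2\le\ee_1$ for some $r>0$ and all $t$ near $b$. Lemma~\ref{eps} gives $\int_{B_r(y)}|\nabla^2M|^2\le C_rP$, which is integrable in time. Conversely, suppose $\nabla^2M\in L^2((b-r^2,b)\times B_r(y))$. Then $\partial_tM$ is square integrable there as well. So $M$ is continuous up to time $b$ with values in $H^1(B_{r/2}(y))$, and $\mu(\{y\})=0$.
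\end{proof}

\begin{proof}[Proof of existence and of {\rm(i)}, {\rm(ii)} in Theorem~\ref{main}]
Regular solutions are unique by Lemma~\ref{uniq} below. Let $T_1\le T$ be the supremum of the times up to which a regular solution exists. Apply Proposition~\ref{limit} with $b=T_1$. If there are no points $y_i$, the solution is regular on $[0,T_1]$, and Lemma~\ref{local} forces $T_1=T$. Otherwise $\EE$ drops by $4\pi\sum n_i$ at time $T_1$. If $T_1<T$, we restart from the limit, which satisfies \eqref{data}.

By \eqref{en}, the function $e^{-C_*t}\EE$ does not increase between restarts. Hence $4\pi\sum n\le e^{C_*T}\EE(0)$, and $T$ is reached after finitely many restarts. The pieces form a weakly continuous solution, which is regular immediately after each restart. Propositions~\ref{key} and~\ref{limit} now give (i) and (ii).
\end{proof}

Corollary~\ref{EL} follows. In that case $\frac12\int(|u|^2+|\nabla M|^2)$ does not increase, and $T$ is arbitrary.

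\section{Some technical lemmata}\label{sec:tech}

The results of this section and the next concern maps at a fixed time. We begin with a form of the standard $\ee$-regularity estimate; compare \cite{St,DT}.

\begin{lemma}\label{eps}
There is $\ee_1>0$ with the following property. If $m\in H^2(B_{2\varrho})$ satisfies $|\Delta m|\le2|\nabla m|^2+w$ and $\int_{B_{2\varrho}}|\nabla m|^2\le\ee_1$, then
\[
\int_{B_\varrho}|\nabla m|^2+\varrho^2|\nabla^2m|^2\le C\int_{B_{2\varrho}}\varrho^{-2}|m|^2+\varrho^2w^2 .
\]
\end{lemma}

\begin{proof}
Scale to $\varrho=1$, and take a cutoff $\phi$ supported in $B_2$ and equal to $1$ on $B_1$. Put $x_1=\|\phi\nabla m\|$ and $x_2=\|\phi^2\nabla^2m\|$, with all norms taken on $B_2$. Integration by parts gives
\[
x_2\le C\|\phi^2\Delta m\|+Cx_1,\qquad x_1^2\le C\|m\|(x_1+x_2).
\]
The embedding $W^{1,1}_0\subset L^2$ gives $\|\phi^2|\nabla m|^2\|\le C\sqrt{\ee_1}(x_1+x_2)$. For small $\ee_1$ we obtain $x_2\le C(x_1+\|w\|)$, and then $x_1\le C(\|m\|+\|w\|)$.
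\end{proof}

We use the following result of Waldron, which builds on work of Topping \cite{To1}.

\begin{theorem}[{\cite[Theorem 1.1(a)]{Wa}}]\label{waldron}
Let $l\in\mathbb N$, and let $v\in W^{2,2}(\Sp;\Sp)$ satisfy $\frac12\int|dv|^2\le4\pi l$. Then
\[
\dist\Big(\frac12\int_{\Sp}|dv|^2,\,4\pi\ZZ\Big)\le C_l\|\tau(v)\|_{L^2(\Sp)},
\]
where $\tau(v)$ is the tension field of $v$.
\end{theorem}

Let $\Tc(v)=\partial_zv\cdot\partial_zv$ be the Hopf differential of $v$, where $z=x_1+ix_2$ and the product is complex bilinear. Its modulus is a constant multiple of the norm of the trace-free part of $\nabla v\odot\nabla v$.

\begin{lemma}\label{bubbles}
Let $M\in H^2(\TT;\Sp)$ and $N\in C^\infty(\TT;\RR^3)$, with $\|\nabla M\|,\|\nabla N\|\le E$. For $0<\varrho\le\varrho_0(E)$, put
\[
m=M-N,\qquad\gamma=1+\|\tau\|+\|\Delta N\|+\|\nabla N\|_\infty,\qquad\epsilon=\varrho\gamma+\|m\|/\varrho .
\]
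Then there are at most $C$ disjoint discs $B_i$, of radius at most $C\varrho$, such that
\begin{equation}\label{quant}
\int_{\TT\setminus\bigcup B_i}|\nabla m|^2\le C\epsilon^2,\qquad\dist\Big(\int_{B_i}|\nabla m|^2,\,8\pi\ZZ\Big)\le C\epsilon .
\end{equation}
Moreover,
\begin{equation}\label{hopf}
\|\Tc(m)\|_1\le C\big(\varrho\gamma+\|m\|^2/\varrho^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Call a point $x$ bad if $\int_{B_{2\varrho}(x)}|\nabla m|^2>\ee_1$. A maximal $4\varrho$-separated set of bad points has at most $4E^2/\ee_1$ elements. The discs of radius $r=4\varrho$ around them cover all bad points. Whenever two of the doubled discs meet, discard one centre and replace $r$ by $5r$. After boundedly many steps we obtain discs $B_i=B_r(x_i)$, with $4\varrho\le r\le C\varrho$, which cover the bad points and whose doubles are disjoint.

We have $|\Delta m|\le2|\nabla m|^2+w$, where $w=|\tau|+|\Delta N|+2|\nabla N|^2$ satisfies $\|w\|\le C\gamma$. Sum Lemma~\ref{eps} over a $\varrho$-net of $\TT\setminus\bigcup B_i$. This gives
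\[
\int_{\TT\setminus\bigcup B_i}|\nabla m|^2+\varrho^2|\nabla^2m|^2\le C\epsilon^2,
\]
which contains the first estimate in \eqref{quant}.

For the second we may assume that $\epsilon$ is small. On $\mathcal A=B_{2r}(x_i)\setminus B_r(x_i)$ we have $\|\nabla M\|_{L^2(\mathcal A)}+r\|\nabla^2M\|_{L^2(\mathcal A)}\le C\epsilon$. By Sobolev embedding,
\[
\operatorname{osc}_{\mathcal A}M+r^{1/2}\|\nabla M\|_{L^4(\mathcal A)}\le C\epsilon .
\]
Interpolate across $\mathcal A$ between $M$ and one of its values on $\mathcal A$, and project onto $\Sp$. This gives a map $\tilde M:\RR^2\to\Sp$, equal to $M$ on $B_i$ and constant outside $B_{2r}(x_i)$, such that
\[
r\|\tau(\tilde M)\|_{L^2(\RR^2)}\le C\epsilon,\qquad\int_{\RR^2}|\nabla\tilde M|^2=\int_{B_i}|\nabla M|^2+O(\epsilon^2)=\int_{B_i}|\nabla m|^2+O(\epsilon).
\]
Rescale $B_{2r}(x_i)$ to the unit disc and transfer $\tilde M$ to $\Sp$ by stereographic projection. The energy is unchanged, and the conformal factor is comparable to $1$ on the unit disc. Theorem~\ref{waldron} now gives the second estimate.

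Finally, $\partial_{\bar z}\Tc(M)=\frac12\tau\cdot\partial_zM$; this identity is used in the same way in \cite{To1}. The kernel of $\partial_{\bar z}^{-1}$ is $O(1/|z|)$, and the mean of $\Tc(M)$ is bounded. Hence $\int_{B_i}|\Tc(M)|\le C(\varrho\|\tau\|+\varrho^2)$. Also
\[
\int_{B_i}|\Tc(m)-\Tc(M)|\le C\varrho\|\nabla N\|_\infty .
\]
Thus $\|\Tc(m)\|_1\le C(\varrho\gamma+\epsilon^2)$. This gives \eqref{hopf} when $\varrho\gamma\le1$. When $\varrho\gamma>1$, \eqref{hopf} follows from $\|\nabla m\|\le2E$.
\end{proof}

\section{Fourier analysis toolbox}\label{sec:four}

We use Bernstein's inequalities in the form
\[
\|\Pi_Kv\|\le CK^{2/r-1}\|v\|_r,\qquad\|\Pi_Kv\|_{r'}\le CK^{2/r-1}\|v\|\qquad(1\le r\le2,\ K\ge1).
\]
For $N=\Pi_KM$ with $|M|=1$, put
\[
G(N)=1+\|\Delta N\|+\sum_\xi(1+|\xi|)|\hat N(\xi)| .
\]
This quantity controls $\|N\|_{W^{1,\infty}}$ and $\|N\|_{H^2}$. By the Cauchy--Schwarz inequality,
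\begin{equation}\label{G}
G(N)\le C\sqrt{\log(2K)}\,\big(1+\|\Delta N\|\big).
\end{equation}

Let $Q_K$ be the Fourier multiplier with symbol $q_K(\xi)=\min(1,|\xi|^3/K^3)$, and let $S_K=1-Q_K$. Then $S_K=S_K\Pi_K$, and
\begin{gather}
\|Q_Kv\|\le K^{-1}\|\nabla v\|,\qquad\|Q_Kv\|\le CK^{-1/2}\|v\|_{H^{1/2}},\label{Q1}\\
\|S_K(N\wedge v)-N\wedge S_Kv\|\le CK^{-1}G(N)\|v\|,\label{Q2}\\
\|\nabla S_Kv\|_\infty\le CK^2\ip{Q_Kv}v^{1/2}.\label{Q3}
\end{gather}
Estimate \eqref{Q1} is immediate. Estimate \eqref{Q2} holds because $q_K$ has Lipschitz constant $3/K$. Estimate \eqref{Q3} follows from the Cauchy--Schwarz inequality and the bound $\sum_{0<|\xi|\le K}|\xi|^2/q_K(\xi)\le CK^4$.

Now let $M\in H^2(\TT;\Sp)$ with $\|\nabla M\|\le E$. Put
\[
f=|\nabla M|^2M=\tau-\Delta M,\qquad j_\alpha=M\wedge\partial_\alpha M .
\]
As in H\'elein's work \cite{He}, we use the identities $f=\partial_\alpha M\wedge j_\alpha$ and $\partial_\alpha j_\alpha=M\wedge\tau$. For any splitting $M=N+m$ they give
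\begin{equation}\label{split}
f=\partial_\alpha N\wedge j_\alpha+\partial_\alpha(m\wedge j_\alpha)-m\wedge(M\wedge\tau).
\end{equation}

\begin{lemma}\label{flemma}
Let $N=\Pi_{K'}M$, $m=M-N$ and $G=G(N)$, and put
\[
f_N=\partial_\alpha N\wedge(N\wedge\partial_\alpha N)=|\nabla N|^2N-(N\cdot\partial_\alpha N)\partial_\alpha N .
\]
Then $\|\nabla f_N\|\le CG^3$. For every $\Phi$ with $\Phi=\Pi_K\Phi$,
\[
|\ip{f-f_N}\Phi|\le C\|m\|\,\|\nabla\Phi\|_\infty+CK\|m\|\big(\|\tau\|+G^2\big)\|\Phi\| .
\]
\end{lemma}

\begin{proof}
The bound on $\nabla f_N$ is the product rule. By \eqref{split},
\[
f-f_N=\partial_\alpha(m\wedge j_\alpha)-m\wedge(M\wedge\tau)+\partial_\alpha N\wedge(m\wedge\partial_\alpha M)+\partial_\alpha N\wedge(N\wedge\partial_\alpha m).
\]
Pair with $\Phi$, and integrate by parts in the first and last terms. Then use $\|\Phi\|_\infty+\|\nabla\Phi\|\le CK\|\Phi\|$.
\end{proof}

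From now on, $\eta=10^{-4}$ and $\lambda$ is a large power of $2$. The next lemma shows that a gap in the spectrum of $j$ separates a regular part of $M$ from its very small bubbles. The proof is a frequency envelope argument in the sense of \cite{Tao}.

\begin{lemma}\label{gap}
There is an absolute constant $\ee_0>0$ such that, if $\|\tau\|\le\lambda^\eta$ and
\begin{equation}\label{gapcond}
\|(\Pi_{2\lambda^{12}}-\Pi_{\lambda^\eta})j\|\le\ee_0,
\end{equation}
then $\|\Delta\Pi_{\lambda^4}M\|\le C\lambda^{5\eta}$ and $\|\Pi_{\lambda^4}^\perp M\|\le C\lambda^{5\eta-8}$.
\end{lemma}

\begin{proof}
For dyadic $K\in[1,\lambda^{12}]$ let $x_K=\|(\Pi_K-\Pi_{K/2})\Delta M\|$. Then $x_K\le\|\tau\|+\|\Pi_Kf\|$. Use \eqref{split} with $N=\Pi_KM$, and write $m=m'+m''$ with $m''=\Pi^\perp_{\lambda^{12}}M$.

By Bernstein's inequality, the last term of \eqref{split} contributes at most $CK\|m\|\|\tau\|\le C\lambda^\eta$ to $\|\Pi_Kf\|$. The term $\partial_\alpha(m''\wedge j_\alpha)$ contributes at most $CK^2\lambda^{-12}$.

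In $\Pi_K(\partial_\alpha N\wedge j_\alpha)$ and $\Pi_K\partial_\alpha(m'\wedge j_\alpha)$, only $\Pi_{2\lambda^{12}}j$ matters. This function is the sum of $\Pi_{\lambda^\eta}j$, which is bounded pointwise by $C\lambda^\eta$, and of a function of $L^2$ norm at most $\ee_0$. Since $\|\nabla N\|+K\|m'\|\le2E$, these two terms contribute at most
\[
C\lambda^\eta+C_0\ee_0\big(\|\nabla N\|_\infty+K^2\|m'\|\big).
\]
Here and below, $C_0$ denotes absolute constants. Altogether,
\[
x_K\le C\lambda^\eta+CK^2\lambda^{-12}+C_0\ee_0\Big(\sum_{K'\le K}x_{K'}+\sum_{K<K'\le\lambda^{12}}(K/K')^2x_{K'}\Big).
\]
Put $w_K=\lambda^\eta K^\eta+K^{3/2}\lambda^{-6}$ and $x_*=\max_Kx_K/w_K$. Then $x_*\le C+C_0\ee_0\eta^{-1}x_*$, so $x_*\le C$ if $\ee_0$ is small. Since $w_{\lambda^4}\le2\lambda^{5\eta}$ and $\|m''\|\le E\lambda^{-12}$, summation over $K$ gives both claims.
\end{proof}

\section{Integrability of the velocity field}\label{sec:vel}

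This section proves Proposition~\ref{key}. Let $Z=Z(\lambda)$ be the set of times $t\in(a,b)$ at which $M(t)\in H^2$, the gap condition \eqref{gapcond} holds, and
\begin{equation}\label{max}
P(t)\le\lambda^\eta,\qquad\int_t^{t'}P\le\lambda^\eta(t'-t)\quad\text{for all }t'\in(t,b).
\end{equation}
Let $\Kc$ be the set of dyadic numbers in $[\lambda,\lambda^{1+\eta}]$. Its cardinality $L$ is comparable to $\log\lambda$. Put $K_1=\lambda^{1+20\eta}$. For $K\in\Kc$, define the high-frequency energy and dissipation by
\[
\Rc_K=\tfrac12\ip{Q_Ku}u+\tfrac12\ip{Q_K\nabla M}{\nabla M},\qquad
D_K=\nu\ip{Q_K\nabla u}{\nabla u}+\frac{\ip{Q_KV}V}{1+\beta^2}.
\]
The part of $\Rc_K$ below frequency $K_1$ is measured by
\[
\Mc_K=K^2\big(\ip{Q_Ku}u+\ip{Q_K\nabla\Pi_{K_1}M}{\nabla\Pi_{K_1}M}\big)\ge0 .
\]
The following almost monotonicity property is proved in Section~\ref{sec:est}.

\begin{prop}\label{mono}
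There is $c_0\in(0,1]$, independent of $\lambda$, with the following property. Let $K\in\Kc$, $t_1\in Z$ and $t_2\in(t_1,b)$, with $t_2-t_1\le c_0K^{-2}$. Then $|\Rc_K(t_2)-\Rc_K(t_1)|\le C\lambda^{-1}$, and
\[
\Rc_K(t_2)+\frac12\int_{t_1}^{t_2}D_K\le\Rc_K(t_1)+C\lambda^{-\eta}(t_2-t_1).
\]
\end{prop}

At times in $Z$, the energy $\Rc_K$ is almost quantized.

\begin{lemma}\label{good}
For each $t\in Z$ there is an integer $n(t)$ such that
\begin{equation}\label{Rq}
\big|2\Rc_K(t)-8\pi n(t)-K^{-2}\Mc_K(t)\big|\le C\lambda^{-\eta}K^{-2}\qquad\text{for all }K\in\Kc .
\end{equation}
Moreover, $\sum_{K\in\Kc}\Mc_K(t)\le C_1P(t)$ for a constant $C_1$ independent of $\lambda$.
\end{lemma}

\begin{proof}
Let $N=\Pi_{\lambda^4}M$ and $m=M-N$. By Lemma~\ref{gap} and \eqref{G}, we have $\|\Delta N\|\le C\lambda^{5\eta}$, $G(N)\le C\lambda^{6\eta}$ and $\|m\|\le C\lambda^{-7}$. By orthogonality,
\[
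2\Rc_K=K^{-2}\Mc_K+\|\Pi_{K_1}^\perp\nabla N\|^2+\|\nabla m\|^2 .
\]
The middle term is at most $CK_1^{-2}\lambda^{10\eta}\le C\lambda^{-\eta}K^{-2}$. Lemma~\ref{bubbles} with $\varrho=\lambda^{-4}$ gives $\dist(\|\nabla m\|^2,8\pi\ZZ)\le C\lambda^{-3}$. This proves \eqref{Rq}.

For $\xi\ne0$,
\[
\sum_{K\in\Kc}\frac{K^2q_K(\xi)}{|\xi|^2}=\sum_{K\in\Kc}\min\Big(\frac{|\xi|}K,\frac{K^2}{|\xi|^2}\Big)\le C\min\Big(1,\frac{|\xi|}\lambda\Big).
\]
Consequently
\[
\sum_{K\in\Kc}\Mc_K\le C\big(\|\nabla u\|^2+\lambda^{-1/2}\|\Delta N\|^2+\|\Pi^\perp_{\sqrt\lambda}\Pi_{K_1}(\tau-f)\|^2\big).
\]
Lemma~\ref{flemma} gives $\|\Pi_{K_1}(f-f_N)\|\le C$ and $\|\Pi^\perp_{\sqrt\lambda}f_N\|\le C\lambda^{-1/2}G(N)^3\le C$. The second claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
\emph{Step 1: chains of good times.} For $h>0$ let $O_h=Z+(-h/2,h/2)$. Fix $K\in\Kc$, put $h_K=c_0K^{-2}$, and let $J$ be a connected component of $O_{h_K}$. Then $|J|\ge h_K$. Any two points $t_1<t_2$ of $Z\cap J$ are joined by a finite increasing chain in $Z$, with steps at most $h_K$.

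On $Z$ we have $K^{-2}\Mc_K\le C\lambda^{-1}$. So, for large $\lambda$, \eqref{Rq} and the first claim of Proposition~\ref{mono} show that $n(t)$ is constant along the chain. Add the inequalities of Proposition~\ref{mono} along the chain, and use \eqref{Rq} at its two ends. Since $\Mc_K(t_2)\ge0$, we find
\begin{equation}\label{chain}
\int_{t_1}^{t_2}D_K\le K^{-2}\Mc_K(t_1)+C\lambda^{-\eta}|J| .
\end{equation}

\emph{Step 2: counting the components.} Let $l_K$ be the number of components of $O_{h_K}$. Each component begins with an interval of length $h_K/4$ which does not meet $O_{h_K/2}$. The sets $O_{h_K}\setminus O_{h_K/2}$, for $K\in\Kc$, are disjoint subsets of $(a-1,b+1)$. Hence
\begin{equation}\label{count}
\sum_{K\in\Kc}h_Kl_K\le4(T+2).
\end{equation}

\emph{Step 3: averaging over $K$.} For $\sigma\ge1$ let $Y_K=\{t\in Z:\Mc_K(t)\le2C_1\sigma/L\}$. In each component $J$ which meets $Y_K$, apply \eqref{chain} with $t_1,t_2\in Y_K\cap J$ approaching the infimum and supremum of that set. Summing over $J$ gives
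\[
\int_{Y_K}D_K\le C\frac\sigma Lh_Kl_K+C\lambda^{-\eta}.
\]
By Lemma~\ref{good}, each $t\in Z$ with $P(t)\le\sigma$ belongs to at least $L/2$ of the sets $Y_K$. Also $D_K\ge\nu\omega^2$, where $\omega=\|\Pi^\perp_{\lambda^2}\nabla u\|$. Summing over $K$ and using \eqref{count}, we obtain
\[
\int_{Z\cap\{P\le\sigma\}}\omega^2\le\frac{C\sigma}{L^2}+C\lambda^{-\eta}\le\frac{C\sigma}{L^2}.
\]
On $Z_i=Z\cap\{2^i\le P<2^{i+1}\}$, the Cauchy--Schwarz inequality therefore gives
\[
\int_{Z_i}\omega\le\frac CL\big(2^i|Z_i|\big)^{1/2}\le\frac CL\Big(\int_{Z_i}P\Big)^{1/2}.
\]
Sum over the $O(\log L)$ indices $i\ge0$ with $2^i\le L^2$. On the rest of $Z$, use $\omega\le\sqrt P\le P/L$. The result is
\begin{equation}\label{onZ}
\int_{Z(\lambda)}\|\Pi^\perp_{\lambda^2}\nabla u\|\le C\frac{\sqrt{\log L}}L .
\end{equation}

\emph{Step 4: finding a gap.} We may assume that $\Lambda$ is large. Fix an integer $i_*>E^2/\ee_0^2$. Define $\lambda_{i+1}=\lambda_i^{13/\eta}$ for $1\le i<i_*$, where $\lambda_1$ is the largest power of $2$ for which $\lambda_{i_*}^2\le\Lambda$. Each $\log\lambda_i$ is comparable to $\log\Lambda$.

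The ranges $\lambda_i^\eta<|\xi|\le2\lambda_i^{12}$ are disjoint, and $\|j\|\le E$. So at every time, \eqref{gapcond} holds for some $\lambda_i$. Almost every time which satisfies \eqref{max} for $\lambda_1$ thus lies in some $Z(\lambda_i)$. By the Hardy--Littlewood maximal inequality, the other times form a set of measure at most $C\lambda_1^{-\eta}$. On that set, the integral of $\|\nabla u\|$ is at most $C\lambda_1^{-\eta/2}$. Together with \eqref{onZ}, this proves the first estimate.

\emph{Step 5: conclusion.} Let $\Lambda_i=2^{2^i}$ for $i\ge2$. The Cauchy--Schwarz inequality in Fourier space gives
\[
\|(\Pi_{\Lambda_{i+1}}-\Pi_{\Lambda_i})u\|_\infty\le C2^{i/2}\|\Pi_{\Lambda_i}^\perp\nabla u\| .
\]
Hence $\int_a^b\|u\|_\infty\le C+C\sum_i2^{-i/2}\sqrt i\le C$.
\end{proof}

\section{Uniqueness of weak solutions}\label{sec:uni}

We first compare two regular solutions, one derivative below the energy level. This idea is due to Li, Titi and Xin \cite{LTX}; the proof in \cite{DKS} works half a derivative below.

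\begin{lemma}\label{uniq}
Two regular solutions with the same initial data coincide.
\end{lemma}

\begin{proof}
Let $\delta$ denote the difference between the two solutions. Put
\[
v=(1-\Delta)^{-1}(\delta u,\delta F),\qquad\zeta=1+|X_1|+|X_2|,
\]
and let $\mathsf a=\|v\|_{H^1}^2+\|\delta M\|^2$ and $\mathsf b=\|v\|_{H^2}^2+\|\delta M\|_{H^1}^2$. Test the differences of the equations with $v$ and $\delta M$.

Apart from $g$, the nonlinear terms in the first two equations are divergences of expressions whose differences are bounded by $C\zeta|\delta X|$. In the third equation, use $M\wedge\tau=\partial_\alpha(M\wedge\partial_\alpha M)$ and $(M_1\wedge\partial_\alpha\delta M)\cdot\partial_\alpha\delta M=0$. We obtain
\begin{align*}
\mathsf a'+c\,\mathsf b&\le C\mathsf a+C\int\zeta|\delta X|\big(|\nabla v|+|\delta M|\big)+C\int\zeta^2|\delta M|^2\\
&\le C\mathsf a+C\|\zeta\|_4\,\mathsf a^{1/4}\mathsf b^{3/4}+C\|\zeta\|_4^2\,\mathsf a^{1/2}\mathsf b^{1/2}.
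\end{align*}
Thus $\mathsf a'\le C\|\zeta\|_4^4\,\mathsf a$. Since $\|\zeta\|_4^4$ is integrable in time, $\mathsf a=0$.
\end{proof}

Condition \eqref{jump} is modelled on the uniqueness theorems of Freire \cite{Fr} and Rupflin \cite{Ru} for the harmonic map flow. For that flow, Topping's reverse bubbling \cite{To2} shows that some such condition is needed. The link with regularity is the following standard consequence of a blow-up argument.

\begin{lemma}\label{sub}
Let $E,r>0$ and $\sigma<8\pi$. There is $C$ such that $\|\nabla^2M\|\le C(1+\|\tau\|)$ for all $M\in H^2(\TT;\Sp)$ with $\|\nabla M\|\le E$ and $\sup_y\int_{B_r(y)}|\nabla M|^2\le\sigma$.
\end{lemma}

\begin{proof}
Suppose instead that $\|\nabla^2M_l\|\ge l(1+\|\tau_l\|)$ along a sequence. Let $\varrho_l\le1$ be the largest radius with $\sup_y\int_{B_{2\varrho_l}(y)}|\nabla M_l|^2\le\ee_1$. Lemma~\ref{eps}, applied after subtracting local means, gives $\|\nabla^2M_l\|\le C(\varrho_l^{-1}+\|\tau_l\|)$. Hence $\varrho_l(1+\|\tau_l\|)\to0$, and for large $l$ the supremum equals $\ee_1$ at some point $y_l$.

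The maps $M_l(y_l+\varrho_l\,\cdot)$ are bounded in $H^2_{\rm loc}(\RR^2)$. A subsequence converges in $H^1_{\rm loc}$ to a nonconstant harmonic map with Dirichlet integral at most $\sigma$. By \cite{SU}, this map extends to a harmonic map $\Sp\to\Sp$. Its Dirichlet integral is then at least $8\pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(iii)}]
A Struwe-like solution is regular immediately after every time $t<T$, so it satisfies \eqref{jump}.

Now take any weak solution satisfying \eqref{jump}. We use the following case of \cite[Theorem 1.1]{ST}: if $M\in H^1(\TT;\Sp)$ and $\tau\in L^{4/3}$, then $M\in W^{2,4/3}$. In that case $\nabla M\in L^4$, and so $\tau\in L^2$ implies $M\in H^2$. Thus $M(t')\in H^2$ for almost every $t'$.

Fix $t<T$. By weak continuity and \eqref{jump},
\[
\limsup_{t'\searrow t}\|\nabla M(t')-\nabla M(t)\|^2<8\pi .
\]
Hence Lemma~\ref{sub} applies, with fixed $r$ and $\sigma$, to almost all $t'>t$ close to $t$. Since $\tau$ is square integrable, the solution is regular on some interval $[t,t+c]$.

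The set of times $t$ such that this solution agrees on $[0,t]$ with the one from Section~\ref{sec:ex} is closed, by weak continuity. By Lemma~\ref{uniq}, its maximum cannot be less than $T$.
\end{proof}

\section{Technical estimates}\label{sec:est}

It remains to prove Proposition~\ref{mono}. Fix $K\in\Kc$, $t_1\in Z$ and $I=[t_1,t_2]\subset(a,b)$ with $|I|\le K^{-2}$. We omit the index $K$ from $Q$, $S$, $\Rc$ and $D$, and put
\[
N=\Pi_{K_1}M,\qquad m=M-N,\qquad s=\|m\|,\qquad G=G(N),\qquad U=Su .
\]
We have $\lambda\le K\le K_1\le\lambda^{1.01}$ and $D\le CP$. By \eqref{max},
\begin{equation}\label{PI}
\int_I\sqrt P\le\int_IP\le\lambda^\eta|I|\le\lambda^\eta K^{-2}.
\end{equation}

\begin{lemma}
On $I$ we have
\begin{gather}
G\le C\lambda^{0.01},\qquad\|\nabla U\|\le C\lambda^\eta,\qquad\|\Sigma\|_{H^{1/2}}\le C\lambda^\eta\sqrt P,\label{coarse}\\
s\le C\int_I\sqrt D+C\lambda^{-2-35\eta}\le C\lambda^{-2+\eta}.\label{s}
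\end{gather}
\end{lemma}

\begin{proof}
Lemma~\ref{gap} gives $\|\Delta N(t_1)\|\le C\lambda^{5\eta}$ and $s(t_1)\le C\lambda^{5\eta}K_1^{-2}=C\lambda^{-2-35\eta}$. By Bernstein's inequality,
\[
\|\Delta\partial_tN\|\le K_1^2\big(\|V\|+CK_1^\eta\|u\|_{2/\eta}\|\nabla M\|\big)\le CK_1^{2+\eta}\sqrt P .
\]
With \eqref{PI} this gives $\|\Delta N\|\le C\lambda^{43\eta}$ on $I$. The bound on $G$ follows from \eqref{G}.

Similarly, \eqref{ueq} gives $\|\nabla\Pi_K\partial_tu\|\le CK^2\sqrt P$. Since $\|\nabla u(t_1)\|\le\lambda^\eta$, this bounds $\nabla U$.

By \eqref{F4}, $\|F\|_4\le C\|F(t_1)\|_{H^1}\le C\lambda^\eta$ on $I$. Therefore
\[
\|\Sigma\|_{H^{1/2}}\le C\|\Sigma\|_{W^{1,4/3}}\le C(1+\|F\|_4)\|F\|_{H^1}\le C\lambda^\eta\sqrt P .
\]

Finally, $\ip m{u\cdot\nabla m}=0$, so $\frac12(s^2)'=\ip m{V-u\cdot\nabla N}$. We have $\|\Pi^\perp_{K_1}V\|\le C\sqrt D$ and
\begin{equation}\label{uN}
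\|\nabla(u\cdot\nabla N)\|\le\|\nabla u\|\|\nabla N\|_\infty+\|u\|_4\|\nabla^2N\|_4\le CK_1^{1/2}G\sqrt P .
\end{equation}
Hence $s'\le C\sqrt D+CK_1^{-1/2}G\sqrt P$. Integration and \eqref{PI} give \eqref{s}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mono}]
Since $f\cdot V=0$ and $S\Delta M=S\Delta N$,
\[
\frac12\frac d{dt}\ip{Q\nabla M}{\nabla M}=-\ip\tau{QV}-\ip f{SV}+\ip{\Delta M}{u\cdot\nabla M}-\ip{S\Delta N}{u\cdot\nabla M}.
\]
Test \eqref{ueq} with $Qu=u-U$. Since $\ip{u\cdot\nabla u}u=\ip{u\cdot\nabla U}U=0$, we get
\begin{align*}
\frac12\frac d{dt}\ip{Qu}u+\nu\ip{Q\nabla u}{\nabla u}={}&-\ip{\Delta M}{(u-U)\cdot\nabla M}-\ip{u\cdot\nabla U}{Qu}\\
&-\ip\Sigma{Q\nabla u}+\ip g{Qu}.
\end{align*}
Solving \eqref{LLG} for $\tau$ gives
\[
\tau=\frac{V+\beta M\wedge V}{1+\beta^2}-\tilde k,\qquad\tilde k=\frac{k+\beta M\wedge k}{1+\beta^2},\qquad\|\nabla\tilde k\|\le C .
\]
When the two identities are added, the terms $\ip{\Delta M}{u\cdot\nabla M}$ cancel. We obtain $\Rc'+D=\I_1+\dots+\I_5$, where
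\begin{align*}
\I_1&=-\ip f{SV}, &\I_2&=\ip{\Delta M}{U\cdot\nabla M}-\ip{S\Delta N}{u\cdot\nabla M},\\
\I_3&=\frac\beta{1+\beta^2}\ip{M\wedge V}{SV}, &\I_4&=-\ip{u\cdot\nabla U}{Qu},\\
\I_5&=\ip{\tilde k}{QV}-\ip\Sigma{Q\nabla u}+\ip g{Qu}.&&
\end{align*}
We claim that
\begin{equation}\label{claim}
|\Rc'+D|\le CK^2s\sqrt D+C\lambda^{-1/4}P\qquad\text{a.e. on }I .
\end{equation}
In each estimate below we use $G\le C\lambda^{0.01}$, $s\le C\lambda^{-1.99}$ and $\lambda\le K\le K_1\le\lambda^{1.01}$.

\emph{The term $\I_1$.} By Lemma~\ref{flemma} and \eqref{Q3},
\[
|\ip{f-f_N}{SV}|\le CK^2s\sqrt D+CKsG^2P .
\]
Next, $\ip{f_N}{SV}=\ip{f_N}V-\ip{Qf_N}V$, and $\|Qf_N\|\le CK^{-1}G^3$. To bound $\ip{f_N}V$, we note two facts. First, $N\cdot V=-m\cdot V$. Second, $|N|^2-1=-m\cdot(M+N)$ has frequencies at most $2K_1$, so $\|\nabla|N|^2\|\le CK_1Gs$. Hence
\[
|\ip{f_N}{SV}|\le C\big(K^{-1}G^3+K_1G^2s\big)\sqrt P .
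\]
Thus $|\I_1|\le CK^2s\sqrt D+C\lambda^{-1/2}P$.

\emph{The term $\I_2$.} Since $\Div U=0$, we have $\ip{\Delta v}{U\cdot\nabla v}=-\ip{\nabla U}{\nabla v\odot\nabla v}$ for $v\in H^2$. Using this for $v=M$ and $v=N$, we find
\begin{align*}
\I_2={}&-\ip{\nabla U}{\nabla m\odot\nabla m}-\ip{\nabla U}{\nabla N\odot\nabla m+\nabla m\odot\nabla N}+\ip{u\cdot\nabla S\Delta N}m\\
&-\ip{\Delta N}{(Qu)\cdot\nabla N}+\ip{\Delta N}{Q(u\cdot\nabla N)}.
\end{align*}
The matrix $\nabla U$ is trace free, so the first term is at most $C\|\nabla U\|_\infty\|\Tc(m)\|_1$ in absolute value. We have $\|\nabla U\|_\infty\le CK\sqrt P$. Apply \eqref{hopf} with $\varrho=\lambda^{-4/3}$ and $\gamma\le CG\sqrt P$. The first term is then bounded by
\[
CK\sqrt P\,\big(\lambda^{-4/3}G\sqrt P+\lambda^{8/3}s^2\big)\le C\lambda^{-1/4}P .
\]
In the second term, move the derivative off $m$. In the third, use $\|u\|_4\|\nabla S\Delta N\|_4\le CK^{3/2}G\sqrt P$. In the last two, use \eqref{Q1} and \eqref{uN}. These four terms are together bounded by
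\[
C\big(sKG+sK^{3/2}G+K^{-1}G^2+K^{-1}K_1^{1/2}G^2\big)\sqrt P\le C\lambda^{-1/4}P .
\]

\emph{The term $\I_3$.} We have $|\ip{m\wedge V}{SV}|\le CsK\|V\|^2$. By antisymmetry of the vector product,
\[
2\ip{N\wedge V}{SV}=\ip{S(N\wedge V)-N\wedge SV}V .
\]
So \eqref{Q2} gives $|\I_3|\le C(sK+K^{-1}G)P\le C\lambda^{-1/2}P$.

\emph{The terms $\I_4$ and $\I_5$.} By \eqref{Q1} and \eqref{coarse},
\begin{gather*}
|\I_4|\le\|u\|_4\|\nabla U\|_4\|Qu\|\le C\lambda^\eta K^{-1/2}P,\\
|\I_5|\le CK^{-1}\sqrt P+C\lambda^\eta K^{-1/2}P .
\end{gather*}
This proves \eqref{claim}.

Since $K^2s\le C\lambda^{3\eta}$, estimate \eqref{claim} gives $|\Rc'|\le C\lambda^{3\eta}P$. By \eqref{PI}, it follows that $|\Rc(t_2)-\Rc(t_1)|\le C\lambda^{-1}$.

For the second claim, use the first bound in \eqref{s}, together with \eqref{PI}:
\[
\int_IK^2s\sqrt D\le CK^2\Big(\int_I\sqrt D\Big)^2+C\lambda^{-33\eta}\int_I\sqrt P\le CK^2|I|\int_ID+C\lambda^{-\eta}|I| .
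\]
Now integrate \eqref{claim} over $I$. If $K^2|I|\le c_0$ with $c_0$ small, the term containing $\int_ID$ on the right is at most $\frac12\int_ID$, and it can be absorbed. This proves the proposition and completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
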